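# A SHORT PROOF OF THE COMPACTNESS CRITERION FOR PRODUCTS OF BLOCK TOEPLITZ OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Gu and Zheng describing the compact semi-commutators and commutators of block Toeplitz operators. Two applications of Green's formula take the place of the distribution function inequality, and they also estimate the essential norm. The Douglas algebra form of the criterion, which contains the Axler–Chang–Sarason–Volberg theorem, is obtained without the corona theorem or the Chang–Marshall theorem.

## 1. INTRODUCTION

Write $D$ for the unit disk and $\sigma$ for normalized arc length on $\partial D$. The orthogonal projection of $L^2(\mathbb C^n)$ onto the Hardy space $H^2(\mathbb C^n)$ is $P$, and $P_-=I-P$. A bounded $n\times m$ matrix function $F\in L^\infty_{n\times m}$ defines a Toeplitz operator and a Hankel operator on $H^2(\mathbb C^m)$ by $T_Fu=P(Fu)$ and $H_Fu=P_-(Fu)$. They satisfy

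$$T_{FG}-T_FT_G=H_{F^*}^*H_G. \tag{1}$$

We use $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_2$ for the $L^2$ norm, and $\|\cdot\|_e$ for the essential norm. If $h$ is integrable on the circle, $h(z)$ is its Poisson integral at $z\in D$. In particular, $\|u\|^2(z)$ is the Poisson integral of $\|u\|^2$, and it dominates $\|u(z)\|^2$. Put $F_+=PF$ and $F_-=P_-F$, entry by entry. With the convention $|A|^2=AA^*$, define the positive semidefinite $n\times n$ matrix

$$B_F(z)=|F_--F_-(z)|^2(z)=(F_-F_-^*)(z)-F_-(z)F_-(z)^*.$$

For scalar symbols, Axler, Chang and Sarason [1] and Volberg [14] proved that $T_{fg}-T_fT_g$ is compact exactly when $H^\infty[\bar f]\cap H^\infty[g]\subset H^\infty+C$. Here $C=C(\partial D)$, and $H^\infty[\,\cdots]$ is the closed algebra generated by $H^\infty$ and the listed functions, or their entries. Zheng [15] found the equivalent condition $B_{\bar f}(z)B_g(z)\to0$ as $|z|\to1$. Gu and Zheng [6] settled the matrix case: $T_{FG}-T_FT_G$ is compact if and only if

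$$\lim_{|z|\to1}\big\|[|(F_+)^*-(F_+)^*(z)|^2(z)]^{1/2}\,[|G_--G_-(z)|^2(z)]^{1/2}\big\|=0.$$

They also gave an equivalent condition in terms of Douglas algebras, and deduced a criterion for commutators. We reprove these results as Theorems 9 and 10. A permutation matrix is misplaced in the algebra condition of their preprint, and the remark after Theorem 9 gives the correction.

The sufficiency proofs in [1], [15] and [6], like the later extension by Guo and Zheng [7], rest on distribution function inequalities for area integrals and maximal functions. The proof in [6] also passes through the maximal ideal space of $H^\infty$. It uses the corona theorem, the Chang–Marshall theorem, and a theorem of Sarason on intersections of Douglas algebras. None of these tools is needed here.

Our argument uses the matrix $Q_F=\epsilon(B_F+\epsilon I)^{-1}$, a smooth substitute for the projection onto the directions in which $B_F(z)$ is small. We show that $Q_F\,\bar\partial H_Fu$ has small Littlewood–Paley norm (Theorem 4). The condition above says that $(I-Q_{F^*})(I-Q_G)$ is small near the circle, and compactness then follows from the Cauchy–Schwarz inequality.

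Several ideas are borrowed. The closest work in method is Treil's proof of the reproducing kernel thesis for one Hankel operator [12], which applies Green's formula and Uchiyama's lemma to the scalar function $B_f$. Theorem 4 is a matrix relative of an inequality of Axler, Chang and Sarason [1] and Cohn [2] for functions in $H^2\ominus\theta H^2$, whose weight is a negative power of $1-|\theta(z)|$. Lyubarskii and Malinnikova [10] used that inequality to prove compactness of composition operators. The convexity of $\langle Y^{-1}x,x\rangle$ is a standard Bellman function device [11], and Treil and Volberg [13] obtained Carleson measures from Laplacians of functions of a matrix weight. Section 2 condenses the necessity argument of [15] and [6]. Section 5 adapts standard techniques for Douglas algebras [4, Chapter IX].

## 2. A LOWER BOUND FOR THE ESSENTIAL NORM

In Sections 2 to 5 the symbols are $F\in L^\infty_{n\times m}$ and $G\in L^\infty_{n\times l}$, and

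$$K=H_F^*H_G,\qquad \delta(z)=\|B_F(z)^{1/2}B_G(z)^{1/2}\|.$$

For $z\in D$ let

$$\phi_z(w)=\frac{z-w}{1-\bar zw},\qquad k_z(w)=\frac{(1-|z|^2)^{1/2}}{1-\bar zw},$$

and let $S_z$ be multiplication by $\phi_z$ on any of the Hardy spaces involved.

**Lemma 1.** *For each $z\in D$ we have $\|B_F(z)\|\le\|F\|_\infty^2$ and $\|K-S_z^*KS_z\|=\delta(z)$.*

*Proof.* Define an isometry $J:\mathbb C^n\to L^2(\mathbb C^n)$ by

$$Je=\bar\phi_zk_ze=\frac{(1-|z|^2)^{1/2}}{z-w}\,e.$$

From $H^2=\phi_zH^2\oplus\mathbb Ck_z$ we get $\bar\phi_zH^2(\mathbb C^n)=H^2(\mathbb C^n)\oplus J\mathbb C^n$. In terms of projections, this says $P_--\bar\phi_zP_-\phi_z=JJ^*$. Hence

$$K-S_z^*KS_z=E_FE_G^*,\qquad\text{where } E_Fe=P(F^*Je).$$

The function $(F_--F_-(z))^*Je$ belongs to $H^2(\mathbb C^m)$, while $(F_++F_-(z))^*Je$ is orthogonal to that space. So $E_Fe=(F_--F_-(z))^*Je$. As $|k_z|^2$ is the Poisson kernel, $E_F^*E_F=B_F(z)$, and likewise for $G$. The first assertion follows from $\|E_F\|\le\|F\|_\infty$, and the second from the polar decompositions of $E_F$ and $E_G$. ∎

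**Theorem 2.** $\displaystyle\limsup_{|z|\to1}\delta(z)\le2\|K\|_e$.

*Proof.* Let $z\to\zeta\in\partial D$. Then $\phi_z\to\zeta$ boundedly almost everywhere, so $S_z^*\to\bar\zeta I$ strongly. If $L$ is compact, it follows that

$$S_z^*LS_z-L=(S_z^*-\bar\zeta I)LS_z+\bar\zeta\,\big[(S_z^*-\bar\zeta I)L^*\big]^*$$

tends to zero in norm. Lemma 1 now gives $\limsup_{z\to\zeta}\delta(z)\le2\|K-L\|$. Since $L$ and $\zeta$ are arbitrary and the circle is compact, the theorem follows. ∎

## 3. A WEIGHTED LITTLEWOOD–PALEY INEQUALITY

Put $\Delta=\partial\bar\partial$ and $d\mu=\frac2\pi\log\frac1{|z|}\,dA$, where $dA$ is area measure. For a scalar, vector or matrix function $X$ on $D$, let $\|X\|_\mu^2=\int_D\|X(z)\|^2d\mu$. The Littlewood–Paley identity reads

$$\langle h_1,h_2\rangle=\int_D\langle\bar\partial h_1,\bar\partial h_2\rangle\,d\mu,\qquad h_1,h_2\perp H^2(\mathbb C^n). \tag{2}$$

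We use Green's formula in the following form. If $U\in C^2(D)$, $\Delta U\ge0$, and $0\le U(z)\le\psi(z)$ in $D$ for some $\psi\in L^1(\partial D)$, then

$$\int_D\Delta U\,d\mu\le\int_{\partial D}\psi\,d\sigma. \tag{3}$$

Indeed, for $r<1$,

$$\frac2\pi\int_{|z|<r}\Delta U\,\log\frac r{|z|}\,dA=\int_{\partial D} U(rw)\,d\sigma(w)-U(0)\le\psi(0),$$

and monotone convergence gives (3).

**Lemma 3.** *Let $Y$ be a smooth positive definite matrix function on $D$, let $x$ be a smooth vector function, and put $y=Y^{-1}x$. Then*

$$\Delta\langle Y^{-1}x,x\rangle=\|Y^{1/2}\partial y\|^2+\|Y^{1/2}\bar\partial y\|^2+2\operatorname{Re}\langle\Delta x,y\rangle-\langle(\Delta Y)y,y\rangle.$$

*Proof.* Fix $z_0$ and let $y_0=y(z_0)$. Completing the square gives

$$\langle Y^{-1}x,x\rangle=\langle Y(y-y_0),y-y_0\rangle+2\operatorname{Re}\langle x,y_0\rangle-\langle Yy_0,y_0\rangle.$$

Apply $\Delta$ and evaluate at $z_0$. The first term on the right contributes only when each factor $y-y_0$ receives one derivative, which produces the two squares. ∎

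For $0<\epsilon\le1$ set $Q_F(z)=\epsilon(B_F(z)+\epsilon I)^{-1}$, so that $0\le Q_F\le I$.

**Theorem 4.** *If $\|F\|_\infty\le1$ and $u\in H^2(\mathbb C^m)$, then*

$$\|Q_F\,\bar\partial H_Fu\|_\mu\le6\sqrt n\,\epsilon^{1/4}\|u\|_2.$$

*Proof.* Assume $\|u\|_2=1$. Write $B=B_F$, $Q=Q_F$ and $N=\bar\partial F=\bar\partial F_-$, and put

$$c(z)=(Fu)(z)-F(z)u(z).$$

Since $u$ is analytic and $F_-$ is conjugate analytic in $D$,

$$\Delta B=-NN^*,\qquad \Delta c=-Nu',\qquad \bar\partial H_Fu=\bar\partial c+Nu. \tag{4}$$

Let $\omega$ be the Poisson integral of the scalar function $\|u\|$. Then

$$\|u(z)\|\le\omega(z),\qquad\|c(z)\|\le2\omega(z),\qquad\omega(z)^2\le\|u\|^2(z). \tag{5}$$

We apply Lemma 3 twice, first to $B+tI$ with $t=\sqrt\epsilon\ge\epsilon$, and then to $B+\epsilon I$.

*Step 1.* Let $Y=B+tI$, $y=Y^{-1}c$ and $U(z)=\langle c(z),y(z)\rangle+\|u(z)\|^2\ge0$. By Lemma 3 and (4),

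$$\Delta U=\|Y^{1/2}\partial y\|^2+\|Y^{1/2}\bar\partial y\|^2+\|u'-N^*y\|^2.$$

Because $F_+u$ has entries in $H^1$, we have $(F_+u)(z)=F_+(z)u(z)$. So $c(z)$ is the Poisson integral at $z$ of $(F_--F_-(z))(u-u(z))$. The Cauchy–Schwarz inequality gives, at the point $z$,

$$\langle c,y\rangle^2\le\langle By,y\rangle\big(\|u\|^2(z)-\|u(z)\|^2\big).$$

As $\langle By,y\rangle\le\langle Yy,y\rangle=\langle c,y\rangle$, we conclude that $U(z)\le\|u\|^2(z)$. Thus (3) yields

$$\|Y^{1/2}\bar\partial y\|_\mu\le1. \tag{6}$$

*Step 2.* Let $W=(B+\epsilon I)^{-1}$, so that $Q=\epsilon W$ and $\partial W=-W(\partial B)W$. Apply Lemma 3 to the matrix $B+\epsilon I$ and the harmonic vector functions $\omega e_1,\dots,\omega e_n$, where $e_1,\dots,e_n$ is the standard basis, and add the results. Discarding the $\bar\partial$ terms and bounding Hilbert–Schmidt norms below by operator norms, we get

$$\Delta(\omega^2\operatorname{tr}W)\ge\|(\partial\omega)W^{1/2}-\omega W^{1/2}(\partial B)W\|^2+\|\omega N^*W\|^2.$$

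By (5), $0\le\omega^2\operatorname{tr}W\le(n/\epsilon)\|u\|^2(z)$. So, by (3), each term on the right has $\mu$-integral at most $n/\epsilon$. Since $\Delta\omega^2=2|\partial\omega|^2$, (3) also gives $\|\partial\omega\|_\mu\le1$, whence $\|(\partial\omega)W^{1/2}\|_\mu\le\epsilon^{-1/2}$. Use the triangle inequality, multiply by $\epsilon$ and take adjoints to obtain

$$\|\omega\,Q(\bar\partial B)W^{1/2}\|_\mu\le2\sqrt{n\epsilon},\qquad\|\omega\,QN\|_\mu\le\sqrt{n\epsilon}. \tag{7}$$

*Step 3.* Since $c=Yy$, the last formula in (4) becomes

$$Q\,\bar\partial H_Fu=\big(QY^{1/2}\big)\big(Y^{1/2}\bar\partial y\big)+\big(Q(\bar\partial B)W^{1/2}\big)\big(W^{-1/2}y\big)+QNu.$$

We have $\|QY^{1/2}\|\le\sqrt t$, because $\epsilon^2(\lambda+t)\le t(\lambda+\epsilon)^2$ for all $\lambda\ge0$. Also $W^{-1}\le Y$, so by (5)

$$\|W^{-1/2}y\|^2\le\langle Yy,y\rangle=\langle Y^{-1}c,c\rangle\le4\omega^2/t.$$

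These bounds, together with (5), (6) and (7), give

$$\|Q\,\bar\partial H_Fu\|_\mu\le\sqrt t+4\sqrt{n\epsilon/t}+\sqrt{n\epsilon}\le6\sqrt n\,\epsilon^{1/4}.\qquad∎$$

## 4. COMPACT PRODUCTS OF HANKEL OPERATORS

**Theorem 5.** *The operator $K=H_F^*H_G$ is compact if and only if $\delta(z)\to0$ as $|z|\to1$. More precisely, if $\|F\|_\infty\le1$, $\|G\|_\infty\le1$ and $d=\limsup_{|z|\to1}\delta(z)$, then*

$$\tfrac12\,d\le\|K\|_e\le13\sqrt n\,d^{1/5}.$$

*Proof.* By scaling and Theorem 2, only the upper bound remains. Note that $\delta\le1$ by Lemma 1. Fix $0<\epsilon\le1$ and write

$$I=Q_F+(I-Q_F)Q_G+(I-Q_F)(I-Q_G).$$

The last term equals $(B_F+\epsilon I)^{-1}B_FB_G(B_G+\epsilon I)^{-1}$. Its norm is at most $\delta(z)/(4\epsilon)$, since $\sqrt\lambda/(\lambda+\epsilon)\le1/(2\sqrt\epsilon)$ for $\lambda\ge0$. Hence for $p,q\in\mathbb C^n$ and at every point of $D$,

$$|\langle q,p\rangle|\le\|Q_Fp\|\,\|q\|+\|p\|\,\|Q_Gq\|+\frac{\delta}{4\epsilon}\|p\|\,\|q\|.$$

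Take $p=\bar\partial H_Fu$ and $q=\bar\partial H_Gv$, where $\|u\|_2=\|v\|_2=1$. By (2), $\langle Kv,u\rangle=\int\langle q,p\rangle\,d\mu$, and $\|p\|_\mu$ and $\|q\|_\mu$ are at most $1$. Integrate the last inequality, apply Theorem 4 to $F$ and to $G$, and take the supremum over $u$. The result is

$$\|Kv\|_2\le12\sqrt n\,\epsilon^{1/4}+\frac1{4\epsilon}\|\delta\,\bar\partial H_Gv\|_\mu. \tag{8}$$

The subspace $w^jH^2(\mathbb C^l)$ has finite codimension, so it contains a unit vector $v_j$ with $\|Kv_j\|_2\ge\|K\|_e-1/j$. Then $v_j\to0$ weakly, hence $H_Gv_j\to0$ weakly, and so $\bar\partial H_Gv_j\to0$ uniformly on compact subsets of $D$. Since $\|\bar\partial H_Gv_j\|_\mu\le1$, it follows that $\limsup_j\|\delta\,\bar\partial H_Gv_j\|_\mu\le d$. By (8),

$$\|K\|_e\le12\sqrt n\,\epsilon^{1/4}+\frac d{4\epsilon}.$$

Choose $\epsilon=d^{4/5}$ if $d>0$, and let $\epsilon\to0$ if $d=0$. ∎

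## 5. THE DOUGLAS ALGEBRA CONDITION

A Douglas algebra is a closed subalgebra of $L^\infty$ containing $H^\infty$. Besides outer functions and elementary Gelfand theory, this section uses three classical facts.

**(a)** (M. Riesz; see [4, Chapter III].) The projection $P$ is bounded on $L^p$ for $1<p<\infty$.

**(b)** (Hartman [8].) For $h\in L^\infty$, the operator $H_h$ is compact if and only if $h\in H^\infty+C$.

**(c)** (See [9, Chapter 10].) If $1-|z_{k+1}|\le\frac12(1-|z_k|)$ for all $k$, then $\{z_k\}$ is interpolating, that is, $a\mapsto(a(z_k))_k$ maps $H^\infty$ onto $\ell^\infty$.

For a scalar function $h\in L^\infty$, the quantity $B_h(z)$ is a number. We have $P_-(h\circ\phi_z)=h_-\circ\phi_z-h_-(z)$, and $\int\psi\circ\phi_z\,d\sigma=\psi(z)$ for $\psi\in L^1$. Therefore

$$B_h(z)=\operatorname{dist}_{L^2}(h\circ\phi_z,H^2)^2\le|h-a|^2(z)\qquad(a\in H^\infty). \tag{9}$$

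**Lemma 6.** *For any sequence $\{z_k\}$ in $D$, the functions $h\in L^\infty$ with $B_h(z_k)\to0$ form a Douglas algebra.*

*Proof.* By (9) they form a closed subspace containing $H^\infty$. Let $h$ and $g$ belong to it, and put $h_k=h\circ\phi_{z_k}$, $g_k=g\circ\phi_{z_k}$, $r_k=P_-h_k$ and $s_k=P_-g_k$. The sequences $r_k$ and $s_k$ tend to zero in $L^2$ and are bounded in $L^6$ by (a). By Hölder's inequality they tend to zero in $L^4$. Now $(h_k-r_k)(g_k-s_k)$ is in $H^2$, and it differs from $h_kg_k$ by $r_kg_k+h_ks_k-r_ks_k$, which tends to zero in $L^2$. Hence $B_{hg}(z_k)\to0$. ∎

**Lemma 7.** *Let $b$ be the Blaschke product of an interpolating sequence $\{z_k\}$, and let $\mathcal B$ be a Douglas algebra that does not contain $\bar b$. Then there is an ultrafilter $\mathcal U$ on $\mathbb N$ such that $\lim_{\mathcal U}B_h(z_k)=0$ for all $h\in\mathcal B$.*

*Proof.* Since $b$ is not invertible in $\mathcal B$, some character $\tau$ of $\mathcal B$ vanishes at $b$. Evaluation on $\{z_k\}$ identifies $H^\infty/bH^\infty$ with $\ell^\infty$, so $\tau$ induces a character of $\ell^\infty$. Thus there is an ultrafilter $\mathcal U$ with $\tau(a)=\lim_{\mathcal U}a(z_k)$ for all $a\in H^\infty$.

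Let $h\in\mathcal B$. Adding a large constant does not change $B_h$, so we may assume that $h$ is invertible in $\mathcal B$. Write $h=\theta O$, where $O$ is outer with $|O|=|h|$ on the circle. Then $O$ is invertible in $H^\infty$, so $\theta$ and $1/\theta$ are unimodular members of $\mathcal B$, and $|\tau(\theta)|=1$. After multiplying $O$ by a unimodular constant, we may assume $\tau(\theta)=1$.

Let $a$ be an outer function with $|a|=|2+\theta|$ on the circle. Then $(2+\theta)/a$ is a unimodular member of $\mathcal B$, so $|\tau(a)|\ge|\tau(2+\theta)|=3$. On the other hand,

$$|a(z)|^2\le|a|^2(z)=5+4\operatorname{Re}\theta(z)\le9.$$

Therefore $\lim_{\mathcal U}\operatorname{Re}\theta(z_k)=1$. The lemma follows because, by (9),

$$B_h(z)\le|h-O|^2(z)\le\|O\|_\infty^2\,(2-2\operatorname{Re}\theta(z)).\qquad∎$$

Let $(M_{n\times n})_1$ be the set of $n\times n$ matrices whose entries have modulus at most one. For columns $f,g\in L^\infty_{n\times1}$ put

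$$\mathcal A(f,g)=\bigcap_{A\in(M_{n\times n})_1}H^\infty[(I-A)f,\,A^*g].$$

**Theorem 8.** *Let $f_1,\dots,f_m$ be the columns of $F$ and $g_1,\dots,g_l$ those of $G$. Then $\delta(z)\to0$ as $|z|\to1$ if and only if $\mathcal A(f_i,g_j)\subset H^\infty+C$ for all $i,j$.*

*Proof.* We have $B_F=\sum_iB_{f_i}$ and $B_G=\sum_jB_{g_j}$. So the squared Hilbert–Schmidt norm of $B_F^{1/2}B_G^{1/2}$ is the sum of the nonnegative numbers $\operatorname{tr}(B_{f_i}B_{g_j})$. It therefore suffices to show, for two columns $f$ and $g$, that $\operatorname{tr}(B_fB_g)(z)\to0$ if and only if $\mathcal A(f,g)\subset H^\infty+C$.

Suppose that $B_f(z_k)\to X$ and $B_g(z_k)\to Y$, either in the ordinary sense or along an ultrafilter. We have $B_{Af}=AB_fA^*$, and the diagonal entries of this matrix are the numbers $B_h$ for the entries $h$ of $Af$. Since $X,Y\ge0$, it follows that

$$B_h(z_k)\to0\text{ for every entry $h$ of $(I-A)f$ and $A^*g$}\iff(I-A)X=0\text{ and }YA=0. \tag{10}$$

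Assume first that $\operatorname{tr}(B_fB_g)(z)\to0$, and let $\psi\in\mathcal A(f,g)$. Any sequence tending to the boundary has a subsequence $\{z_k\}$ along which the limits $X$ and $Y$ exist. Then $\operatorname{tr}(XY)=0$, so $YX=0$. The orthogonal projection $A$ onto the range of $X$ lies in $(M_{n\times n})_1$ and satisfies the right side of (10). By Lemma 6, $B_\psi(z_k)\to0$. Hence $B_\psi(z)\to0$ as $|z|\to1$. By Theorem 5, $H_\psi^*H_\psi$ is compact, and (b) gives $\psi\in H^\infty+C$.

Conversely, assume that $\operatorname{tr}(B_fB_g)(z_k)\ge\eta>0$ for a sequence with $|z_k|\to1$. By (c) we may take the sequence to be interpolating. Let $b$ be its Blaschke product. If $\bar b\notin H^\infty[(I-A)f,A^*g]$ for some $A$, then Lemma 7 gives the left side of (10) along an ultrafilter. The limits $X$ and $Y$ along this ultrafilter satisfy $YX=YAX=0$, which contradicts $\operatorname{tr}(XY)\ge\eta$. Thus $\bar b\in\mathcal A(f,g)$. But $H_{\bar b}$ is isometric on the infinite-dimensional space $H^2\ominus bH^2$, so $\bar b\notin H^\infty+C$ by (b). ∎

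## 6. SEMI-COMMUTATORS AND COMMUTATORS

We now return to square symbols. We first record a fact that goes back to Douglas [3]: for bounded symbols $M,\Phi,\Psi$,

$$\text{if } L=T_M-H_\Phi^*H_\Psi\text{ is compact, then }M=0. \tag{11}$$

To see this, let $S$ be the shift. For every $v$, both $LS^kv$ and $H_\Psi S^kv=P_-(w^k\Psi v)$ tend to zero in norm. Hence $T_Mv=S^{*k}T_MS^kv\to0$, and so $M=0$.

**Theorem 9** (Gu and Zheng). *For $F,G\in L^\infty_{n\times n}$, let $f_1,\dots,f_n$ be the columns of $F^*$ and $g_1,\dots,g_n$ those of $G$. The following conditions are equivalent.*

*(1) $T_{FG}-T_FT_G$ is compact.*

*(2) $\displaystyle\bigcup_{i,j}\ \bigcap_{A\in(M_{n\times n})_1}H^\infty[(I-A)f_i,\,A^*g_j]\subset H^\infty+C$.*

*(3) $\displaystyle\lim_{|z|\to1}\big\|[|(F_+)^*-(F_+)^*(z)|^2(z)]^{1/2}\,[|G_--G_-(z)|^2(z)]^{1/2}\big\|=0$.*

*They hold exactly when $T_FT_G$ differs from some block Toeplitz operator by a compact operator.*

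*Proof.* The functions $(F^*)_-$ and $(F_+)^*$ differ by a constant, so the norm in condition (3) is $\|B_{F^*}(z)^{1/2}B_G(z)^{1/2}\|$. In view of formula (1), the equivalence follows from Theorems 5 and 8 applied to $F^*$ and $G$. The last assertion follows from (11), since $T_FT_G-T_M=T_{FG-M}-H_{F^*}^*H_G$. ∎

For $n=1$ and symbols $f,g$, the intersection in condition (2) is $H^\infty[\bar f]\cap H^\infty[g]$. So the theorems of Axler–Chang–Sarason–Volberg and of Zheng have been proved as well.

**Remark.** In the preprint version of [6, Theorem 11], the algebras in condition (2) are written $H^\infty[(R-A)f_i,A^*g_j]$, and the intersection also runs over all permutation matrices $R$. That condition follows from ours, but as printed it does not imply compactness. Take $F^*=G=\operatorname{diag}(h,0)$ with $h\in L^\infty\setminus(H^\infty+C)$, and

$$R=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad A=\begin{bmatrix}0&0\\1&0\end{bmatrix}.$$

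The matrix $R-A=A^*$ annihilates every column of $F^*$ and $G$, so every intersection is $H^\infty$. Yet the semi-commutator $H_h^*H_h\oplus0$ is not compact. The permutation should act on both columns, giving $H^\infty[(R-A)f_i,A^*Rg_j]$. Replacing $A$ by $RA$ then gives exactly our condition (2). The underlying algebraic proposition of [6] is stated without $R$ by Gu, Li and Ma [5].

As in [6], commutators are handled by stacking the symbols.

**Theorem 10** (Gu and Zheng). *For $F,G\in L^\infty_{n\times n}$, put*

$$\Phi=\begin{bmatrix}F^*\\-G^*\end{bmatrix}=(f_1,\dots,f_n),\qquad\Psi=\begin{bmatrix}G\\F\end{bmatrix}=(g_1,\dots,g_n).$$

*The following conditions are equivalent.*

*(1) $T_FT_G-T_GT_F$ is compact.*

*(2) $FG=GF$ and $\displaystyle\bigcup_{i,j}\ \bigcap_{A\in(M_{2n\times2n})_1}H^\infty[(I-A)f_i,\,A^*g_j]\subset H^\infty+C$.*

*(3) $FG=GF$ and $\displaystyle\lim_{|z|\to1}\|B_\Phi(z)^{1/2}B_\Psi(z)^{1/2}\|=0$.*

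*Proof.* Formula (1) gives $T_FT_G-T_GT_F=T_{FG-GF}-H_\Phi^*H_\Psi$. By (11), this operator is compact if and only if $FG=GF$ and $H_\Phi^*H_\Psi$ is compact. Now apply Theorems 5 and 8 to $\Phi$ and $\Psi$. ∎

Written in blocks, $B_\Phi$ and $B_\Psi$ are the two $2n\times2n$ matrices in [6, Theorem 12]. The choice $G=F^*$ describes the essentially normal block Toeplitz operators.
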